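\documentclass[10pt,a4paper,reqno]{amsart}

\usepackage{amssymb,mathtools}
\usepackage{enumitem}
\usepackage{hyperref}

\newcommand\ZZ{\mathbb{Z}}
\newcommand\QQ{\mathbb{Q}}
\newcommand\CC{\mathbb{C}}
\newcommand\PP{\mathbb{P}}
\newcommand\GG{\mathbb{G}}
\newcommand\OO{\mathcal{O}}
\newcommand\kb{{\overline k}}

\DeclareMathOperator{\spec}{Spec}
\DeclareMathOperator{\proj}{Proj}
\DeclareMathOperator{\pic}{Pic}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\aut}{Aut}
\DeclareMathOperator{\gal}{Gal}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\td}{td}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defin}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{conjecture}[theorem]{Conjecture}
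\numberwithin{equation}{section}

\begin{document}

\setcounter{tocdepth}{1}

\title[Fano varieties that test the $C_1$-conjecture]{On the Fano varieties that test the $C_1$-conjecture in characteristic 0}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Pieropan reduced the existence of rational points on rationally connected varieties of dimension at most $n$, over any field of characteristic 0, to the case of terminal Fano varieties of dimension at most $n$. We show that the K-stable and the toric ones are enough. If the dimension is allowed to grow, one can use instead Gorenstein Fano varieties that are geometrically $\QQ$-factorial of geometric Picard rank 1. In the other direction, we show that dimension $n$ cannot be omitted, and that the reduction to smooth Fano varieties is false for $n=3$ and for all large $n$. We also disprove the variant of the $C_1$-conjecture in which the field has cohomological dimension 1 and only smooth hypersurfaces are assumed to have points.
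\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

A field is $C_1$ if every form over it with more variables than its degree has a nontrivial zero \cite{Lan52}. The smooth hypersurfaces defined by such forms are Fano, hence rationally connected in characteristic 0. The $C_1$-conjecture predicts that only this geometric property matters.

\begin{conjecture}\label{conj:C1}
Over a $C_1$ field, a smooth proper variety has a rational point as soon as it is separably rationally connected.
\end{conjecture}

The conjecture is a theorem in dimension at most 2 \cite{CT87}. In higher dimension it has been verified for particular fields, among them finite fields and function fields of curves over algebraically closed fields. See the survey \cite{Esn23}, and \cite{Wu26} for recent work on real curves.

We say that a field $k$ of characteristic 0 satisfies $(R_n)$ if all proper rationally connected $k$-varieties of dimension $\leq n$ have $k$-points. For arbitrary $k$ and $n$, the best criterion known to us is due to Pieropan.

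\begin{theorem}[{\cite[Theorem 1.3, Lemma 3.1]{Pie22}}]\label{thm:pieropan}
A field $k$ of characteristic 0 satisfies $(R_n)$ if and only if all terminal $\QQ$-factorial Fano $k$-varieties of Picard rank 1 and dimension $\leq n$ have $k$-points.
\end{theorem}

In this paper we ask which Fano varieties are really needed in such a criterion. We first sharpen the reduction in two ways. We then disprove the sharpening that one would like most, namely the one in which ``terminal'' is replaced by ``smooth''.

\subsection{Sharper reductions}
Our first result keeps the dimension and shrinks the class of varieties to be tested. Here K-stability and being toric are understood over an algebraic closure $\kb$ of $k$.

\begin{theorem}\label{thm:stable}
A field $k$ of characteristic 0 satisfies $(R_n)$ if and only if $X(k)\neq\emptyset$ for every terminal $\QQ$-factorial Fano $k$-variety $X$ of Picard rank 1 and dimension $\leq n$ that has all of the following properties:
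\begin{enumerate}[label=(\roman*), ref=(\roman*)]
\item $X$ is not birational over $k$ to a Mori fiber space with a base of positive dimension;
\item $(X,D)$ is log canonical for every effective $\QQ$-divisor $D\sim_\QQ-K_X$ defined over $k$;
\item\label{item:stable} $X$ is either K-stable, or K-polystable and toric.
\end{enumerate}
If $k$ has cohomological dimension $\leq1$, for instance if $k$ is $C_1$, then \ref{item:stable} can be replaced by
\begin{enumerate}
\item[(iii$'$)] $X$ is K-stable, and the smooth locus of $X_\kb$ has trivial \'etale fundamental group.
\end{enumerate}
\end{theorem}

Thus in characteristic 0 the $C_1$-conjecture is a question about K-stable Fano varieties. In dimension 3 the proof gives the following.

\begin{cor}\label{cor:threefolds}
Over a $C_1$ field of characteristic 0, every log terminal Fano threefold that is not K-stable has a rational point.
\end{cor}

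Like Theorem \ref{thm:pieropan}, Theorem \ref{thm:stable} relies on \cite{HX09}. The use of minimal log canonical centers to find invariant rationally connected subvarieties follows Prokhorov and Shramov \cite{PS16}, and the passage to K-stability is Zhuang's form of Tian's criterion \cite{Zhu21}. For del Pezzo surfaces and smooth Fano threefolds, the relation between K-polystability and the absence of rational points is studied in \cite{ACKM24}.

The varieties in Theorem \ref{thm:pieropan} need not be Gorenstein. Moreover, as stressed in \cite[\S1.2]{Pie22}, over $\kb$ they need not be $\QQ$-factorial or of Picard rank 1. Our second result removes these three difficulties, at the price of larger dimension and of canonical singularities.

\begin{theorem}\label{thm:gorenstein}
For a field $k$ of characteristic 0 the following are equivalent:
\begin{enumerate}[label=(\roman*), ref=(\roman*)]
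\item\label{item:gor:all} $k$ satisfies $(R_n)$ for all $n$.
\item\label{item:gor:fano} Every Gorenstein canonical Fano $k$-variety $Y$ such that $Y_\kb$ is $\QQ$-factorial of Picard rank 1 has a $k$-point.
\end{enumerate}
\end{theorem}

\subsection{Limits of the reduction}
For a $k$-variety $Y$, let $\mu(Y)$ be the least transcendence degree over $\QQ$ of a subfield of $\kb$ over which $Y_\kb$ can be defined. In Section \ref{sec:hypersurfaces} we define explicit integers $\rho_n$ for $n\geq3$, with
\begin{equation}\label{eq:rho}
\rho_3=79,\qquad \rho_n\geq\bigl(2^{n/2}/(2n)\bigr)^{n-1}.
\end{equation}

\begin{theorem}\label{thm:sharp}
For every $n\geq3$ there are a field $k$ of characteristic 0 and cohomological dimension 1, and a smooth projective rationally connected $k$-variety of dimension $n$ without zero-cycles of odd degree, such that all of the following $k$-varieties have $k$-points:
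\begin{enumerate}[label=(\roman*), ref=(\roman*)]
\item\label{item:sharp:dim} the proper rationally connected varieties of dimension $<n$;
\item\label{item:sharp:moduli} the projective rationally connected varieties $Y$, of any dimension, with $\mu(Y)<\rho_n$;
\item\label{item:sharp:three} if $n=3$, the Gorenstein terminal Fano threefolds;
\item\label{item:sharp:index} the log terminal Fano varieties of dimension $n$ whose Gorenstein index $I$ satisfies $6\log_2I\leq n-20\log_2n-15$.
\end{enumerate}
\end{theorem}

The inequality in \ref{item:sharp:index} holds with $I=1$ for $n\geq162$. So we obtain the following.

\begin{cor}\label{cor:smooth}
Let $n=3$ or $n\geq162$. Then there is a field of characteristic 0 that does not satisfy $(R_n)$, although all Gorenstein terminal Fano varieties of dimension $\leq n$ over it, and in particular all smooth ones, have rational points.
\end{cor}

In fact, by \ref{item:sharp:index}, the Gorenstein indices that must be allowed in Theorems \ref{thm:pieropan} and \ref{thm:stable} grow at least exponentially with $n$, and the increase in dimension in Theorem \ref{thm:gorenstein} is unavoidable. Singular varieties are also indispensable in the hypothesis of Conjecture \ref{conj:C1}.

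\begin{theorem}\label{thm:smoothC1}
For every even $n\geq4$ there is a field $k$ of characteristic 0 and cohomological dimension 1 with the following properties:
\begin{enumerate}[label=(\roman*), ref=(\roman*)]
\item $k$ satisfies $(R_{n-1})$;
\item for all $N$, every smooth hypersurface of degree $\leq N$ in $\PP^N_k$ has a $k$-point;
\item some smooth complete intersection of $n$ quadrics in $\PP^{2n}_k$, which is a Fano variety, has no zero-cycle of odd degree.
\end{enumerate}
\end{theorem}

The closest earlier results are the fields of cohomological dimension 1 that carry del Pezzo surfaces \cite{CTM04}, or hypersurfaces of prime degree $p$ in $\PP^p$ \cite{CT05}, without zero-cycles of degree 1. The first of these shows that $(R_1)$ does not imply $(R_2)$.

Our fields are towers of function fields, in the manner of Merkurjev \cite{Mer92}. Euler characteristics of coherent sheaves are a known tool for controlling the degrees of zero-cycles \cite{Zai10,Hau13,ELW15}. The difficulty here is that the tower involves varieties of unbounded dimension. We overcome it with a parity condition on $K_0(X\times X)$, which persists over the function field of any rationally connected variety whose cohomology does not contain the monodromy representation of $X$. The idea of raising a correspondence to a high power comes from Rost's nilpotence theorem for quadrics. The description of the classes on the square of a generic complete intersection is a standard argument, see \cite{Voi13}.

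We neither prove nor disprove Conjecture \ref{conj:C1}: the fields of Theorems \ref{thm:sharp} and \ref{thm:smoothC1} are not $C_1$, see Remark \ref{rem:notC1}. We do not know whether Corollary \ref{cor:smooth} holds for $4\leq n\leq161$, or whether the smooth Fano varieties of all dimensions together suffice to imply $(R_n)$.

Section \ref{sec:reformulations} contains the proofs of Theorems \ref{thm:stable} and \ref{thm:gorenstein} and of Corollary \ref{cor:threefolds}. Sections \ref{sec:obstruction}--\ref{sec:moduli} prepare the proofs of Theorems \ref{thm:sharp} and \ref{thm:smoothC1}, which are given in Section \ref{sec:fields}.

\section{Notation and known results}

All fields have characteristic 0. A $k$-variety is a geometrically integral separated $k$-scheme of finite type. A proper $k$-variety $X$ is rationally connected if $X_\kb$ is. If $X$ is moreover smooth, it has no nonzero regular differential forms of positive degree, so $\chi(\OO_X)=1$. By Chow's lemma and resolution of singularities, it is enough to check $(R_n)$ on smooth projective varieties. Functorial resolution commutes with field extensions \cite[Theorem 3.36]{Kol07}, so every projective variety $Y$ has a projective resolution $\widetilde Y$ with $\mu(\widetilde Y)\leq\mu(Y)$.

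A Fano variety is a projective log terminal variety $X$ with $-K_X$ ample. Its Gorenstein index is the least $I\geq1$ such that $IK_X$ is Cartier. If $(X,D)$ is a projective klt pair with $-(K_X+D)$ ample, then $X$ is rationally connected \cite{Zha06}. A Fano variety is K-stable if and only if it is K-polystable and $\aut(X_\kb)$ is finite.

\begin{theorem}[{\cite[Theorems 1.2, 1.3]{HX09}}]\label{thm:HX}
Let $W\to B$ be a proper dominant morphism of $k$-varieties with rationally connected generic fiber, for instance a proper birational morphism. If $B$ is log terminal, then the fiber over each $k$-point of $B$ contains a rationally connected closed $k$-subvariety.
\end{theorem}

\begin{theorem}\label{thm:Kfacts}
Let $X$ be a Fano $k$-variety of dimension $n$.
\begin{enumerate}[label=(\roman*), ref=(\roman*)]
\item\label{item:tian} If $(X,D)$ is log canonical for every effective $\QQ$-divisor $D\sim_\QQ-K_X$ defined over $k$, then $X$ is K-polystable \cite[Corollary 1.3]{Zhu21}.
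\item\label{item:volume} If $X$ is K-semistable, then $(-K_X)^n\leq(n+1)^n$ \cite{Fuj18,Liu18}.
\end{enumerate}
\end{theorem}

\section{Two reformulations of the $C_1$-conjecture}\label{sec:reformulations}

\subsection{K-stable Fano varieties}
We begin by describing the Fano varieties without points in the first dimension where $(R_n)$ fails.

\begin{prop}\label{prop:minimal}
Assume that $k$ satisfies $(R_{m-1})$. Let $X$ be a Fano $k$-variety of dimension $m$ with $X(k)=\emptyset$.
\begin{enumerate}[label=(\roman*), ref=(\roman*)]
\item\label{item:min:models} No proper log terminal $k$-variety birational to $X$ has a $k$-point.
\item\label{item:min:solid} There is no dominant rational map $X\dashrightarrow B$ with $0<\dim B<m$ whose generic fiber is birational to a rationally connected variety.
\item\label{item:min:lc} The pair $(X,D)$ is log canonical for every effective $\QQ$-divisor $D\sim_\QQ-K_X$ defined over $k$. In particular, $X$ is K-polystable.
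\item\label{item:min:stable} Either $X$ is K-stable, or it is an equivariant compactification of a nontrivial torsor under a $k$-torus. The second case does not occur if $k$ has cohomological dimension $\leq1$.
\end{enumerate}
\end{prop}

\begin{proof}
If \ref{item:min:models} fails for a model $B$, choose a common resolution $W$ of $X$ and $B$. If \ref{item:min:solid} fails, we may take $B$ smooth and projective, and we choose a resolution $W\to X$ that maps to $B$. Then $B$ is rationally connected, so it has a $k$-point by $(R_{m-1})$. In both cases the fiber of $W\to B$ over a $k$-point has dimension $<m$. It has a $k$-point by Theorem \ref{thm:HX} and $(R_{m-1})$. This contradicts $X(k)=\emptyset$.

For \ref{item:min:lc}, suppose that $D$ has log canonical threshold $c<1$. Then $-(K_X+cD)$ is ample. Let $Z$ be the union of the minimal log canonical centers of $(X_\kb,cD_\kb)$. It is defined over $k$. These centers are normal and pairwise disjoint, and $H^1(X_\kb,\mathcal I_Z)=0$, by results of Ambro and Fujino \cite[Theorems 9.1, 11.1]{Fuj11}. Hence $Z$ is connected, and it is a single minimal center. By subadjunction \cite[Theorem 4.1]{FG12} there is a klt pair $(Z,D_Z)$ with $K_Z+D_Z\sim_\QQ(K_X+cD)|_Z$. So $Z$ is rationally connected, and it has a $k$-point by $(R_{m-1})$, a contradiction. K-polystability now follows from Theorem \ref{thm:Kfacts}\ref{item:tian}.

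For \ref{item:min:stable}, suppose that $X$ is not K-stable. Then its automorphism group is a linear algebraic $k$-group of positive dimension. It contains a $k$-subgroup $T$ that is either a nontrivial torus or $\GG_a$. By Rosenlicht's theorem, some dense invariant open subset $U\subseteq X$ has a geometric quotient $U/T$. The generic orbit is geometrically rational of positive dimension, so $U/T=\spec k$ by \ref{item:min:solid}. Since $T$ is commutative and acts faithfully, $U$ is a $T$-torsor. It has no $k$-point, so $T\neq\GG_a$. Finally, torsors under tori are trivial over fields of cohomological dimension $\leq1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:stable}]
The condition is necessary because Fano varieties are rationally connected. Suppose that $(R_n)$ fails, and let $m\leq n$ be minimal such that $(R_m)$ fails. Let $\mathcal F$ be the class of terminal $\QQ$-factorial Fano $k$-varieties of Picard rank 1 and dimension $m$ without $k$-points. It is nonempty by Theorem \ref{thm:pieropan}. By Proposition \ref{prop:minimal} all its members satisfy (i)--(iii). This proves the first statement.

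Assume that $k$ has cohomological dimension $\leq1$. Then the members of $\mathcal F$ are K-stable. The supremum $v$ of their anticanonical volumes is finite by Theorem \ref{thm:Kfacts}\ref{item:volume}. Choose $X\in\mathcal F$ with $(-K_X)^m>v/2$, and let $U$ be its smooth locus.

Suppose that the \'etale fundamental group $\pi_1(U_\kb)$ is nontrivial. Being topologically finitely generated, it has a proper open characteristic subgroup $N$. The profinite group $\gal(\kb/k)$ is projective, so $\pi_1(U)\to\gal(\kb/k)$ has a section. The subgroup generated by $N$ and the image of this section defines a geometrically connected \'etale cover of $U$ of degree $\geq2$. Let $X'$ be the normalization of $X$ in this cover. It is a terminal Fano variety \cite[Proposition 5.20]{KM98} without $k$-points, and $(-K_{X'})^m>v$.

Take a small $\QQ$-factorialization of $X'$ and run a minimal model program over $k$ \cite{BCHM10}. By Proposition \ref{prop:minimal}\ref{item:min:models} and \ref{item:min:solid}, applied to $X'$, the resulting Mori fiber space $X''$ belongs to $\mathcal F$. The map $X'\dashrightarrow X''$ extracts no divisor, so $h^0(-jK_{X''})\geq h^0(-jK_{X'})$ for all $j$. Thus $(-K_{X''})^m>v$, a contradiction. Hence $X$ satisfies (iii$'$).
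\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:threefolds}]
A $C_1$ field has cohomological dimension $\leq1$ and satisfies $(R_2)$ by \cite[Proposition 2]{CT87}. Apply Proposition \ref{prop:minimal}\ref{item:min:stable} with $m=3$.
\end{proof}

\subsection{Gorenstein Fano varieties of geometric Picard rank 1}
The construction has two ingredients. A Cox ring lowers the rank of the class group, and a join makes the canonical divisor Cartier.

\begin{proof}[Proof of Theorem \ref{thm:gorenstein}]
Clearly \ref{item:gor:all} implies \ref{item:gor:fano}. If \ref{item:gor:all} fails, Theorem \ref{thm:pieropan} gives a $\QQ$-factorial Fano $k$-variety $X$ of Picard rank 1 and dimension $m\geq1$ without $k$-points. We construct a variety $Y$ that violates \ref{item:gor:fano}.

\emph{Step 1: a Cox ring over $k$.} Fix a canonical divisor $K$ defined over $k$. The group $\Cl(X_\kb)$ is finitely generated. Choose a finite Galois extension $k'/k$, with group $G$, and a finitely generated $G$-stable group $M$ of Weil divisors on $X_{k'}$ that contains $K$ and surjects onto $\Cl(X_\kb)$. Since $\Cl(X)_\QQ=\QQ K$, we have $\Cl(X_\kb)_\QQ=\QQ K\oplus C$ for a representation $C$ with $C^G=0$. Lift $C$ equivariantly to $M_\QQ$, and let $\Lambda_0$ be the intersection of the lift with $M$. Then $\Lambda=\ZZ K\oplus\Lambda_0$ embeds in $\Cl(X_\kb)$ with finite index, and
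\begin{equation}\label{eq:norm}
\sum_{g\in G}gD_0=0\qquad\text{for all }D_0\in\Lambda_0.
\end{equation}
Define $\deg:\Lambda\to\ZZ$ by $\deg(-jK+D_0)=j$. By \eqref{eq:norm}, $D\cdot(-K)^{m-1}=\deg(D)(-K)^m$ for $D\in\Lambda$. So every nonzero $D\in\Lambda$ with a nonzero section has positive degree.

The group $G$ acts semilinearly on $R'=\bigoplus_{D\in\Lambda}H^0(X_{k'},\OO(D))$. The invariants form a nonnegatively graded $k$-algebra $R$ with $R_0=k$ and $R\otimes_kk'=R'$. The ring $R\otimes_k\kb$ is a Cox ring, in the sense of \cite{GOST15}, of a small $\QQ$-factorialization of $X_\kb$. That variety is of Fano type. Hence $R$ is finitely generated and $Z=\spec(R\otimes_k\kb)$ is log terminal, by \cite[Theorem 1.1]{GOST15} (see also \cite{Bro13}).

Let $U$ be the smooth locus of $X_\kb$, and let $P=\spec_U\bigoplus_{D\in\Lambda}\OO_U(D)$. This is a torsor over $U$ under the torus with character group $\Lambda$. It is quasi-affine because $\Lambda$ contains an ample Cartier divisor, and it has the same regular functions as $Z$. So it is an open subset of $Z$ whose complement has codimension $\geq2$.

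\emph{Step 2: the join.} Let $N$ be a common multiple of the degrees of a set of homogeneous generators of $R$. Put $Y=\proj R^{\otimes N}$, with the total grading. Then $\OO_Y(N)$ is invertible and ample.

The group $\GG_m$ acts freely on $P^N$, and $Y^\circ=P^N/\GG_m$ is a smooth open subset of $Y_\kb$ whose complement has codimension $\geq2$. It is a torsor over $U^N$ under the torus with character group $\Lambda'=\ker(\deg:\Lambda^N\to\ZZ)$. We have $\pic(U^N)=\pic(U)^N$, because $U$ has a smooth rationally connected compactification. Therefore
\[
\Cl(Y_\kb)=\Cl(X_\kb)^N/\Lambda'
\]
has rank 1. The relative canonical bundle of a torsor under a torus is trivial. So $-K_Y$ is the class of $(-K,\dots,-K)\in\Lambda^N$, which has degree $N$. Thus $\OO(-K_Y)=\OO_Y(N)$ is invertible and ample. It follows that $Y_\kb$ is $\QQ$-factorial of Picard rank 1.

Let $f$ be a homogeneous function of degree $e>0$ on $Z^N$, and let $S=\{f=1\}$. The action map $\GG_m\times S\to Z^N$ is \'etale, so $S$ is log terminal. The chart $\{f\neq0\}$ of $Y_\kb$ is the quotient of $S$ by the $e$-th roots of unity, and the quotient map is \'etale over $Y^\circ$. Hence $Y$ is log terminal \cite[Proposition 5.20]{KM98}. Since $K_Y$ is Cartier, $Y$ is a Gorenstein canonical Fano variety.

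\emph{Step 3: rational points.} A $k$-point of $Y$ gives a graded homomorphism $R^{\otimes N}\to k[t]$ that is nonzero in some positive degree. Its restriction $\varphi:R\to k[t]$ to one of the factors has the same property. The extension $\varphi':R'\to k'[t]$ is $G$-equivariant, and $\varphi'(s)\neq0$ for some section $s$ of some $D\in\Lambda$ of degree $j>0$. Then $\varphi'(\prod_{g\in G}gs)\neq0$. By \eqref{eq:norm}, the product $\prod_g gs$ is a section of $-j|G|K$. So the restriction of $\varphi$ to the anticanonical ring of $X$ is nonzero in positive degree, and it defines a $k$-point of $X$. We conclude that $Y(k)=\emptyset$.
\end{proof}

\section{A parity obstruction to rational points}\label{sec:obstruction}

In this section we introduce an obstruction to zero-cycles of odd degree, and we show that it survives many field extensions.

Fix a countable subfield $k_0\subseteq\CC$. By a \emph{function field} we mean a field $F=k_0(S)$, where $S$ is a smooth $k_0$-variety that we shrink whenever convenient. A smooth projective $F$-scheme $X$ spreads out to a smooth projective family over $S$. We write $H(X)$ for the rational cohomology of a complex fiber, with the monodromy action of $\pi=\pi_1(S(\CC))$, and also for the corresponding variation of Hodge structure. The action is semisimple \cite[4.2.6]{Del71}, so
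\[
H(X)=H(X)^\pi\oplus V(X),
\]
where $V(X)$ is the sum of the nontrivial irreducible subrepresentations. Every equivariant map from $V(X)$ to a trivial representation is zero.

We use the theorem of the fixed part \cite[Theorem 7.22]{Sch73}: the Hodge components of a flat global section of a polarizable variation of Hodge structure on a smooth complex variety are flat. In particular both summands above are subvariations, and the first one is constant.

If $Y$ is an $F$-variety, then $F(Y)$ is again a function field. Since $Y$ is geometrically integral, the induced map of fundamental groups is surjective. So the monodromy group of $X$ and the space $V(X)$ do not change when we pass from $F$ to $F(Y)$.

\subsection{Correspondences}
From now on $X$ is a smooth projective $F$-variety of dimension $n\geq1$ with $\chi(\OO_X)=1$, and $\Delta:X\to X\times X$ is the diagonal. The group $K_0(X\times X)$ is a ring under composition of correspondences. It acts on $H(X)$ by
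\[
\Phi_\gamma(a)=p_{2*}\bigl(p_1^*(a\td X)\ch\gamma\bigr).
\]
The maps $\Phi_\gamma$ commute with $\pi$ and preserve the parity of degrees. Put
\[
\tau(\gamma)=\chi(X,\Delta^*\gamma)-\chi(X\times X,\gamma)\in\ZZ.
\]

\begin{defin}
We say that $X$ is \emph{obstructed} if $\tau(\gamma)$ is even for every $\gamma\in K_0(X\times X)$ with $\Phi_\gamma(V(X))=0$.
\end{defin}

\begin{lemma}\label{lem:even}
If $X$ is obstructed, then every zero-cycle on $X$ has even degree.
\end{lemma}

\begin{proof}
Let $z\in K_0(X)$ be the class of a zero-cycle of degree $r$, and let $\gamma=z\boxtimes z$. The image of $\Phi_\gamma$ lies in the trivial representation $H^{2n}(X)$, so $\Phi_\gamma(V(X))=0$. Since $\tau(\gamma)=-r^2$, the degree $r$ is even.
\end{proof}

\begin{lemma}\label{lem:criterion}
The variety $X$ is obstructed if the following conditions hold:
\begin{enumerate}[label=(\roman*), ref=(\roman*)]
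\item\label{item:crit:V} $0\neq V(X)\subseteq H^n(X)$;
\item\label{item:crit:chi} $K_0(X)$ is generated by line bundles of odd Euler characteristic;
\item\label{item:crit:gen} $K_0(X\times X)$ is generated by the classes $M\boxtimes M'$ and $\Delta_*M$, for line bundles $M,M'$ on $X$, and by classes pushed forward from $Z\times X$ or $X\times Z$, for smooth divisors $Z\subseteq X$ that are base changes of $k_0$-schemes.
\end{enumerate}
\end{lemma}

\begin{proof}
By \ref{item:crit:chi}, Euler characteristic and rank agree modulo 2 on $K_0(X)$. Since $V(X)\neq0$, it is enough to show that $\Phi_\gamma$ acts on $V(X)$ as an integer congruent to $\tau(\gamma)$ modulo 2. This statement is additive in $\gamma$, so we check it on the generators.

For $\gamma=M\boxtimes M'$, the integer $\tau(\gamma)=\chi(M\otimes M')-\chi(M)\chi(M')$ is even. The image of $\Phi_\gamma$ is spanned by the invariant class $\ch M'$, so $\Phi_\gamma$ vanishes on $V(X)$.

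For $\gamma=\Delta_*M$, the class $\Delta^*\gamma$ has rank 0, so $\tau(\gamma)\equiv\chi(M)$ is odd. The map $\Phi_\gamma$ is multiplication by $\ch M$. It is the identity on $V(X)$, because $\pi$ acts trivially in degrees $>n$.

If $\gamma$ comes from $Z\times X$ or $X\times Z$, then $\Delta^*\gamma$ has rank 0, and so does the push-forward of $\gamma$ to one of the two factors. Hence $\tau(\gamma)$ is even. The map $\Phi_\gamma$ factors equivariantly through the trivial representation $H(Z)$, so it vanishes on $V(X)$.
\end{proof}

\subsection{Passing to function fields}

\begin{defin}\label{def:admissible}
A smooth projective $F$-variety $Y$ is \emph{admissible} for $X$ if
\begin{enumerate}[label=(\roman*), ref=(\roman*)]
\item\label{item:adm:chi} some class $u\in K_0(Y)$ has odd Euler characteristic, and
\item\label{item:adm:hom} every $\pi$-equivariant map $V(X)\to H(X)^\pi\otimes H(Y)$ that preserves the parity of degrees is zero.
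\end{enumerate}
\end{defin}

The next proposition is the heart of the argument.

\begin{prop}\label{prop:persist}
If $X$ is obstructed and $Y$ is admissible for $X$, then $X_{F(Y)}$ is obstructed.
\end{prop}

\begin{proof}
Write $V=V(X)$. Suppose that $\gamma\in K_0((X\times X)_{F(Y)})$ satisfies $\Phi_\gamma(V)=0$ and that $\tau(\gamma)$ is odd. We construct a class over $F$ with the same two properties. Powers of correspondences are taken with respect to composition.

\emph{Step 1: we may assume that $\tau(\gamma^q)$ is odd for every power $q$ of $2$.} Put $t(\gamma)=\chi(X,\Delta^*\gamma)$. By the Lefschetz formula and Riemann--Roch, $t(\gamma)$ is the trace of $\Phi_\gamma$ on the even cohomology minus its trace on the odd cohomology. The map $\Phi_\gamma$ preserves the lattices given by the Chern characters of the even and the odd topological K-theory of a complex fiber. An integer matrix and its square have the same trace modulo 2. So $t(\gamma^q)\equiv t(\gamma)\pmod2$, for any correspondence $\gamma$.

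The class $e=[\OO_{X\times X}]$ is idempotent because $\chi(\OO_X)=1$. We have $t(e\circ\gamma)=\chi(X\times X,\gamma)$, that is, $\tau(\gamma)=t((1-e)\circ\gamma)$. Replace $\gamma$ by $(1-e)\circ\gamma$. This preserves $\tau(\gamma)$ and the condition $\Phi_\gamma(V)=0$. Now $(1-e)\circ\gamma^q=\gamma^q$, so
\[
\tau(\gamma^q)=t(\gamma^q)\equiv t(\gamma)=\tau(\gamma)\equiv1\pmod 2.
\]

\emph{Step 2: spreading out over $Y$.} Lift $\gamma$ to a class $\Gamma\in K_0(X\times X\times Y)$, which we view as a family of correspondences parametrized by $Y$. It defines an $H(Y)$-linear endomorphism $\Phi_\Gamma$ of $H(X)\otimes H(Y)$, which commutes with $\pi$ and preserves parity. By Definition \ref{def:admissible}\ref{item:adm:hom}, $\Phi_\Gamma$ maps $V\otimes1$ into $V\otimes H(Y)$.

Let $J$ be the ideal of classes of positive degree in $H(Y)$. Reduction modulo $J$ is restriction to a general point of $Y$, so $\Phi_\Gamma$ reduces to $\Phi_\gamma$. Since $\Phi_\gamma(V)=0$, we get $\Phi_\Gamma(V\otimes J^i)\subseteq V\otimes J^{i+1}$ for all $i\geq0$. Fix a power $q$ of 2 with $q>2\dim Y$. Then
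\begin{equation}\label{eq:nilpotent}
\Phi_{\Gamma^q}(V\otimes H(Y))=0.
\end{equation}

\emph{Step 3: integrating over $Y$.} Denote by $p_Y$ the projections to $Y$. The class
\[
w=p_{Y*}(\Delta\times\mathrm{id}_Y)^*\Gamma^q-p_{Y*}\Gamma^q\in K_0(Y)
\]
has rank $r=\tau(\gamma^q)$, which is odd. As $w-r$ is nilpotent, there are $w'\in K_0(Y)$ and $a\geq1$ with $ww'=r^a$. With $u$ as in Definition \ref{def:admissible}\ref{item:adm:chi}, let $\gamma_0\in K_0(X\times X)$ be the push-forward of $\Gamma^q\otimes p_Y^*(w'u)$. Base change and the projection formula give
\[
\tau(\gamma_0)=\chi(Y,ww'u)=r^a\chi(Y,u),
\]
which is odd. For $v\in V$, Grothendieck--Riemann--Roch and \eqref{eq:nilpotent} give
\[
\Phi_{\gamma_0}(v)=\int_Y\Phi_{\Gamma^q}(v\otimes1)\,\ch(w'u)\td Y=0.
\]
This contradicts the assumption that $X$ is obstructed.
\end{proof}

\begin{cor}\label{cor:tower}
Let $X$ be obstructed. There is a chain of function fields $F=F_0\subseteq F_1\subseteq\cdots$, each the function field of a variety over the previous one, whose union $k$ has the following properties. The variety $X_k$ has no zero-cycle of odd degree, and for every $i$, every $F_i$-variety that is admissible for $X_{F_i}$ has a $k$-point.
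\end{cor}

\begin{proof}
Admissibility is preserved along any such chain, because the monodromy groups do not change. Each $F_i$ is countable, so there are countably many admissible $F_i$-varieties up to isomorphism. By a diagonal enumeration we can choose $F_{j+1}=F_j(Y_j)$, with $Y_j$ admissible, so that every admissible $F_i$-variety occurs, after base change, as some $Y_j$ with $j\geq i$. All the $X_{F_i}$ are obstructed by Proposition \ref{prop:persist}. A zero-cycle on $X_k$ is defined over some $F_i$, so it has even degree by Lemma \ref{lem:even}.
\end{proof}

\begin{lemma}\label{lem:hodge}
Assume that $n\geq3$, that $V=V(X)$ is absolutely irreducible and contained in $H^n(X)$, and that $V^{n-1,1}\neq0$. Let $\rho$ be the generic rank of the derivative of the period map of $V$. A smooth projective rationally connected $F$-variety $Y$ is admissible for $X$ in each of the following cases:
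\begin{enumerate}[label=(\roman*), ref=(\roman*)]
\item\label{item:hodge:level} $h^{p,q}(Y)=0$ whenever $|p-q|\geq n-2$;
\item\label{item:hodge:dim} $\dim Y<n$;
\item\label{item:hodge:moduli} $\mu(Y)<\rho$.
\end{enumerate}
\end{lemma}

\begin{proof}
We take $u=\OO_Y$. If $Y$ is not admissible, then $V$ embeds as a local system in some $H^j(Y)$.

By the theorem of the fixed part, $\Hom_\pi(V,H^j(Y))_\CC$ then contains a nonzero element of some pure Hodge type $(a,b)$. It is injective because $V_\CC$ is irreducible. So the Hodge numbers of $Y$ in bidegrees $(n-1+a,1+b)$ and $(1+a,n-1+b)$ are nonzero. One of these bidegrees has $|p-q|\geq n-2$. This settles \ref{item:hodge:level}. Case \ref{item:hodge:dim} follows, because $h^{p,q}(Y)\neq0$ and $p\neq q$ force $1\leq p,q\leq\dim Y-1$.

For \ref{item:hodge:moduli}, spread out a model of $Y_{\overline F}$ defined over a field of transcendence degree $\mu(Y)$. We get a connected variety $S'$ \'etale over $S_\CC$ and a smooth morphism $S'\to S''$, with $\dim S''\leq\mu(Y)$, such that the pull-back of $H(Y)$ to $S'$ comes from $S''$. Then $V$ has trivial monodromy on the fibers of $S'\to S''$. By the theorem of the fixed part, its period map is locally constant on these fibers. Hence $\rho\leq\mu(Y)$.
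\end{proof}

The hypotheses of Lemma \ref{lem:hodge} on $X$, and the value of $\rho$, are unchanged along the chain of Corollary \ref{cor:tower}.

\section{Some generic weighted hypersurfaces}\label{sec:hypersurfaces}

In this section we construct obstructed rationally connected varieties with many moduli. Let $n\geq3$ and $d=2^n$. Let
\[
A=\overline\QQ[x_0,x_1,x_2,y_1,\dots,y_{n-1}],\qquad \deg x_i=1,\quad\deg y_j=2^j.
\]
The weights add up to $d+1$. Let $B\subseteq A_d$ be the subspace of forms in the ideal $(x_0,x_1,x_2)$. We define $\rho_n$ as the number of monomials in $B$ that do not belong to the ideal
\begin{equation}\label{eq:fermat}
\bigl(x_0^{d-1},x_1^{d-1},x_2^{d-1},\ y_j^{d/2^j-1}\ (1\leq j\leq n-1)\bigr).
\end{equation}

We check \eqref{eq:rho}. For $n=3$ these monomials do not involve $y_2$, and sorting them by the exponent $0,1,2$ of $y_1$ gives $\rho_3=36+28+15=79$. In general, choose for each $y_j$ an exponent smaller than $2^{n-j}/(2n)$. The product has degree $<d/2$, and a suitable monomial in $x_0,x_1,x_2$ completes it to a monomial counted by $\rho_n$. So $\rho_n\geq\prod_{j=1}^{n-1}2^{n-j}/(2n)$, as claimed.

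\subsection{A smooth model}
We resolve $\proj A$ by a tower of $\PP^1$-bundles. Let $T_0=\PP^2$ and $L_0=\OO(2)$. For $1\leq j\leq n-1$, let $T_j=\PP(\OO\oplus L_{j-1})\to T_{j-1}$, with tautological quotient bundle $\xi_j$, and let $L_j=\xi_j^2$. All these line bundles are globally generated. The two summands give sections $Y_j$ of $\xi_j$ and $e_j$ of $\xi_j\otimes L_{j-1}^{-1}$ without common zeros. The divisor $\Sigma_j=\{Y_j=0\}\subseteq T_j$ is a copy of $T_{j-1}$, on which $\xi_j$ restricts to $L_{j-1}$.

Put $T=T_{n-1}$ and $L=L_{n-1}$. Let $E_j\subseteq T$ be the smooth divisor $\{e_j=0\}$, and let $T^\circ=T\smallsetminus\bigcup_jE_j$. The rule
\[
x^ay^b\mapsto x^aY^b\prod_je_j^{c_j},\qquad c_j=2^{-j}\Bigl(|a|+\sum_{i<j}2^ib_i\Bigr),
\]
identifies $A_{ld}$ with $H^0(T,L^l)$ for every $l\geq0$. It defines a birational morphism $T\to\proj A$, which maps $T^\circ$ isomorphically onto the complement of $\{x_0=x_1=x_2=0\}$. The elements of $B$ vanish on every $E_j$.

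Any two points of $T^\circ$ lie in a chart $\{\ell=1\}\cong\mathbb A^{n+1}$, for a linear form $\ell$ in $x_0,x_1,x_2$. On such a chart $B$ contains all polynomials of degree $\leq1$. So $B$ separates points and tangent vectors on $T^\circ$.

Write the generic element of $A_d$ as $f=f_0+b$, where $f_0$ involves only the $y_j$ and $b$ is the generic element of $B$. Let $k_0\subseteq\CC$ be generated over $\overline\QQ$ by the coefficients of $f_0$, and let $F=k_0(B)$. Let $X\subseteq T_F$ and $X'\subseteq(\proj A)_F$ be the hypersurfaces defined by $f$.

By Bertini's theorem $X$ is a smooth $F$-variety of dimension $n$, and each $Z_j=X\cap E_j$ is a smooth divisor in $X$ or is empty. The scheme $Z_j$ is defined over $k_0$, since it depends only on $f_0$. The variety $X'$ is quasi-smooth with $\omega_{X'}=\OO(-1)$, so it is Fano. Its resolution $X$ is therefore rationally connected.

\subsection{Monodromy and correspondences}

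\begin{lemma}\label{lem:monodromy}
The representation $V=V(X)$ is absolutely irreducible and contained in $H^n(X)$. Moreover $V^{n-1,1}\neq0$, and the derivative of the period map of $V$ has generic rank $\geq\rho_n$.
\end{lemma}

\begin{proof}
We start with the Hodge theory. Since $X'$ has quotient singularities, its primitive cohomology is a subvariation of $H^n(X)$. Let $Q$ be the Jacobian ring of $f$. By \cite{Ste77,Tu86}, the primitive part of $H^{n-q,q}(X')$ is $Q_{qd-1}$, and the derivative of the period map in a direction $g\in B$ is given, up to nonzero constants, by multiplication by $g$.

The rank of $B\to\Hom(Q_{d-1},Q_{2d-1})$ is lower semicontinuous on the space of quasi-smooth forms. So we may bound it at the Fermat form, whose Jacobian ideal is \eqref{eq:fermat}. Let $g=x^ay^b$ be a monomial counted by $\rho_n$. Then
\[
\sum_{i=0}^2(d-2-a_i)\geq2d-6\geq d-1.
\]
Hence there is a monomial $g'$ of degree $d-1$ in $x_0,x_1,x_2$ with $gg'\neq0$ in $Q$. The nonzero maps defined by distinct monomials $g$ have distinct multidegrees, so they are linearly independent. Thus the rank is at least $\rho_n$. The variation $H(X)^\pi$ is constant, so the last two assertions of the lemma follow. In particular $V\neq0$.

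Irreducibility follows from the classical argument of Lefschetz \cite[\S3.2]{Voi03}, as we now check. For $b\in B_\CC$, the hypersurface $X_b=\{f_0+b=0\}\subseteq T_\CC$ meets $E_j$ in the smooth scheme $Z_j$, so its singular points lie in $T^\circ$. The pairs $(b,p)$ with $p$ a singular point of $X_b$ form an affine bundle $W$ over $T^\circ$, and $\dim W=\dim B-1$. Its image $\mathcal D\subseteq B_\CC$ is closed and irreducible. It is a hypersurface, since otherwise its complement would be simply connected and $V$ would be zero.

So $W\to\mathcal D$ is \'etale over a general point $b\in\mathcal D$. At each $(b,p)\in W$ over it, injectivity of the differential says that the Hessian at $p$ is nondegenerate. Moreover the tangent space of $\mathcal D$ at $b$ is $\{g\in B_\CC:g(p)=0\}$, which determines $p$. Hence $X_b$ has one node and no other singular point.

The fundamental group of $B_\CC\smallsetminus\mathcal D$ is generated by the conjugates of a meridian. By the Picard--Lefschetz formula they act by $v\mapsto v\pm\langle v,\delta\rangle\delta$, where $\delta$ runs over a single orbit of vanishing cycles in $H^n(X)$. So $V$ is the span of this orbit. A nonzero $v\in V_\CC$ is not invariant, so $\langle v,\delta\rangle\neq0$ for some $\delta$. The subrepresentation generated by $v$ then contains $\delta$, and hence it equals $V_\CC$.
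\end{proof}

\begin{prop}\label{prop:obstructed}
The $F$-variety $X$ is obstructed.
\end{prop}

\begin{proof}
We verify the conditions of Lemma \ref{lem:criterion}. Condition \ref{item:crit:V} holds by Lemma \ref{lem:monodromy}.

The universal hypersurface in $T\times A_d$ is a vector bundle over $T$, and $X$ is its generic fiber over $A_d$. By homotopy invariance and localization, $K_0(T)\to K_0(X)$ is surjective. The group $K_0(T)$ is generated by line bundles. For a line bundle $M$ on $T_j$, put $\chi_j(M)=\chi(T_j,M(1-L_j^{-1}))$. For $j\geq1$ we have, modulo $2K_0(T_j)$,
\[
1-L_j^{-1}\equiv(1-\xi_j^{-1})^2=[\OO_{\Sigma_j}](1-L_{j-1}^{-1}).
\]
So $\chi_j(M)\equiv\chi_{j-1}(M|_{\Sigma_j})\pmod2$. On $\PP^2$, the class $1-L_0^{-1}\equiv(1-\OO(-1))^2$ is that of a point modulo 2, so $\chi_0$ takes odd values. Hence $\chi(X,M|_X)=\chi_{n-1}(M)$ is odd for every line bundle $M$ on $T$. This proves \ref{item:crit:chi}.

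Let $U=X\cap T^\circ$. Since $A_d$ separates the points of $T^\circ$, the triples $(p,p',g)$ with $p\neq p'$ in $T^\circ$, $g\in A_d$ and $g(p)=g(p')=0$ form a vector bundle over an open subset of $T\times T$. Its generic fiber over $A_d$ is the complement of the diagonal in $U\times U$. So the Grothendieck group of this complement is a quotient of $K_0(T\times T)$, which is generated by the classes $M\boxtimes M'$. The rest of $X\times X$ is the union of the diagonal and of the divisors $Z_j\times X$ and $X\times Z_j$. The localization sequence gives \ref{item:crit:gen}.
\end{proof}

\section{Moduli of Fano varieties of small Gorenstein index}\label{sec:moduli}

In this section we bound $\mu(Y)$ for the Fano varieties in Theorem \ref{thm:sharp}. We may assume that the base field is an algebraically closed subfield of $\CC$.

\begin{lemma}\label{lem:threefolds}
If $Y$ is a Gorenstein terminal Fano threefold with finite automorphism group, then $\mu(Y)\leq68$.
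\end{lemma}

\begin{proof}
Embed $Y$ in some $\PP^N$ by a very ample system $|-lK_Y|$, and put $s=\dim\PGL_{N+1}$. In the Hilbert scheme of $\PP^N$ with the Hilbert polynomial of $Y$, let $\mathcal H$ be the closure of the locus of smooth Fano threefolds $Y'$ embedded by the complete system $|-lK_{Y'}|$. It is defined over $\QQ$ and stable under $\PGL_{N+1}$. By \cite{Nam97}, $Y$ has a flat deformation to a smooth Fano threefold. The sections of $-lK_Y$ extend to this deformation by Kawamata--Viehweg vanishing. So $[Y]\in\mathcal H$.

For smooth $Y'$, the Euler sequence and Akizuki--Nakano vanishing show that the tangent space of the Hilbert scheme at $[Y']$ has dimension $s-\chi(T_{Y'})$. By the classification \cite[Chapter 12]{IP99} we have $h^{1,2}(Y')\leq52$. So Riemann--Roch gives
\[
-\chi(T_{Y'})=18+h^{1,2}(Y')-b_2(Y')-\tfrac12(-K_{Y'})^3\leq18+52-1-1=68.
\]
Thus $\dim\mathcal H\leq s+68$, while the orbit of $[Y]$ has dimension $s$. Embed $\mathcal H$ in a projective space over $\QQ$. A general linear subspace of codimension $s$ meets the orbit, and it meets $\mathcal H$ in dimension $\leq68$. We can choose it over $\QQ$, because the $\QQ$-points of the Grassmannian are Zariski dense. A point of the orbit in this subspace is defined over a field of transcendence degree $\leq68$.
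\end{proof}

\begin{lemma}\label{lem:higher}
If $Y$ is a K-semistable Fano variety of dimension $n$ and Gorenstein index $I$, then $\mu(Y)\leq(2In^2(n+1))^{3n}$.
\end{lemma}

\begin{proof}
We use the Angehrn--Siu theorem in the form \cite[Theorem 5.8]{Kol97}. It says that a Cartier divisor $M$ on a projective log terminal variety $Y$ of dimension $n$ is base point free if $M-K_Y$ is ample and $(M-K_Y)^{\dim Z}\cdot Z>\binom{n+1}2^{\dim Z}$ for all subvarieties $Z$ of positive dimension. This applies to $M=-In^2K_Y$. So $n+1$ general sections of $M$ define a finite morphism $\varphi:Y\to\PP^n$. By Theorem \ref{thm:Kfacts}\ref{item:volume} its degree $D$ is at most $(In^2(n+1))^n$.

The variety $Y$ is Cohen--Macaulay, and $H^i(Y,jM)=0$ for $0<i<n$ and all $j\in\ZZ$, by Kawamata--Viehweg vanishing and Serre duality. Horrocks' criterion gives $\varphi_*\OO_Y=\bigoplus_{i=1}^D\OO(-a_i)$. Since $H^0(Y,-M)=0$ and $H^n(Y,\OO_Y)=0$, we have $0\leq a_i\leq n$. The multiplication of $\varphi_*\OO_Y$ is therefore given by $D^3$ forms of degree $\leq2n$ in $n+1$ variables. Each has at most $\binom{3n}n\leq2^{3n}$ coefficients, and $Y$ is defined over the field that these coefficients generate. So $\mu(Y)\leq2^{3n}D^3$.
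\end{proof}

\section{Fields over which the reduction is sharp}\label{sec:fields}

\begin{proof}[Proof of Theorem \ref{thm:sharp}]
Let $X$ be the variety of Section \ref{sec:hypersurfaces}. It is obstructed by Proposition \ref{prop:obstructed}. Let $k$ be the field given by Corollary \ref{cor:tower}. Then $X_k$ has no zero-cycle of odd degree.

In \ref{item:sharp:dim} and \ref{item:sharp:moduli} we may assume that the variety is smooth and projective. It descends to some $F_i$, with the same dimension, and with the same value of $\mu$ if $i$ is large. It is admissible by Lemmas \ref{lem:hodge} and \ref{lem:monodromy}, so it has a $k$-point.

Let $k'/k$ be a finite extension. The Weil restriction to $k$ of a Severi--Brauer variety over $k'$ is geometrically a product of projective spaces, so it has a $k$-point by \ref{item:sharp:moduli}. Hence all finite extensions of $k$ have trivial Brauer group. Since $k$ is not algebraically closed, it has cohomological dimension 1.

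Suppose that a Fano variety $Y$ as in \ref{item:sharp:three} or \ref{item:sharp:index} has no $k$-point. Since $k$ satisfies $(R_{n-1})$, Proposition \ref{prop:minimal} shows that $Y$ is K-stable. In case \ref{item:sharp:three}, Lemma \ref{lem:threefolds} gives $\mu(Y)\leq68<79=\rho_3$. In case \ref{item:sharp:index}, Lemma \ref{lem:higher}, the assumption on $I$ and \eqref{eq:rho} give
\[
\log_2\mu(Y)<3n(2+\log_2I+3\log_2n)\leq n\Bigl(\frac n2-\frac32-\log_2n\Bigr)\leq\log_2\rho_n.
\]
In both cases we have a contradiction with \ref{item:sharp:moduli}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:smoothC1}]
Take $k_0=\overline\QQ$. Let $X\subseteq\PP^{2n}_F$ be the generic intersection of $n$ quadrics, over the field $F$ generated by their coefficients. It is smooth of dimension $n$, with $\omega_X=\OO(-1)$. The normal bundle sequence gives
\[
h^{n-1,1}(X)=h^1(T_X(-1))\geq h^0(\OO_X(1)^{\oplus n})-h^0(T_{\PP^{2n}}(-1)|_X)=(n-1)(2n+1).
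\]
By Lefschetz theory \cite[\S3.2]{Voi03}, $H(X)$ is spanned by the powers of the hyperplane class and by the primitive part of $H^n(X)$, and the latter is absolutely irreducible. So $V(X)$ is this primitive part, and $X$ satisfies the hypotheses of Lemma \ref{lem:hodge}.

As in the proof of Proposition \ref{prop:obstructed}, the group $K_0(X)$ is generated by the $\OO_X(i)$, and $K_0(X\times X)$ is generated by the classes $\OO_X(i)\boxtimes\OO_X(j)$ and $\Delta_*\OO_X(i)$. Modulo $2K_0(\PP^{2n})$, the class
\[
[\OO_X]=(1-\OO(-2))^n\equiv(1-\OO(-1))^{2n}
\]
is that of a point, so all $\chi(\OO_X(i))$ are odd. By Lemma \ref{lem:criterion}, $X$ is obstructed.

Let $k$ be the field given by Corollary \ref{cor:tower}, so that $X_k$ has no zero-cycle of odd degree. It satisfies $(R_{n-1})$ by Lemma \ref{lem:hodge}\ref{item:hodge:dim}. Forms of products of projective spaces are admissible by Lemma \ref{lem:hodge}\ref{item:hodge:level}. So $k$ has cohomological dimension 1, as in the previous proof.

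Let $W\subseteq\PP^N$ be a smooth hypersurface of degree $e\leq N$ over some $F_i$, with $N\geq2$. Put $Y=W$ if $N$ is even, and let $Y$ be a smooth hyperplane section of $W$ if $N$ is odd. Then $Y$ is a smooth hypersurface of odd dimension. Either $Y$ is Fano and $\chi(\OO_Y)=1$, or $e=N$ is odd and a general line cuts out on $Y$ a subscheme of odd length. So Definition \ref{def:admissible}\ref{item:adm:chi} holds.

Since $n$ is even, $H(X)$ is concentrated in even degrees. The even cohomology of $Y$ is spanned by powers of the hyperplane class. So $\pi$ acts trivially on the even part of $H(X)^\pi\otimes H(Y)$, and Definition \ref{def:admissible}\ref{item:adm:hom} holds too. Thus $Y$ is admissible, and $W$ has a $k$-point.
\end{proof}

\begin{remark}\label{rem:notC1}
The fields just constructed are not $C_1$. For Theorem \ref{thm:smoothC1}, recall that $n$ quadratic forms in $2n+1$ variables over a $C_1$ field have a nontrivial common zero \cite{Lan52}.

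For Theorem \ref{thm:sharp}, the hypersurface $X'$ of Section \ref{sec:hypersurfaces} has no $k$-point, by Theorem \ref{thm:HX} and $(R_{n-1})$. Its equation $f$ is quadratic in $y_{n-1}$, so $k$ contains a nonsquare. As $k$ contains all roots of unity, it has an extension of degree $2^j$ for every $j$. Substituting the corresponding norm form for each $y_j$ turns $f$ into a form of degree $2^n$ in $2^n+1$ variables without nontrivial zeros.
\end{remark}

\begin{thebibliography}{ACKM24}

\bibitem[ACKM24]{ACKM24} H.~Abban, I.~Cheltsov, T.~Kishimoto and F.~Mangolte, \emph{K-stability of pointless del Pezzo surfaces and Fano 3-folds}, arXiv:2411.00767.

\bibitem[BCHM10]{BCHM10} C.~Birkar, P.~Cascini, C.~Hacon and J.~McKernan, \emph{Existence of minimal models for varieties of log general type}, J. Amer. Math. Soc. 23 (2010), 405--468.

\bibitem[Bro13]{Bro13} M.~Brown, \emph{Singularities of Cox rings of Fano varieties}, J. Math. Pures Appl. 99 (2013), 655--667.

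\bibitem[CT87]{CT87} J.-L.~Colliot-Th\'el\`ene, \emph{Arithm\'etique des vari\'et\'es rationnelles et probl\`emes birationnels}, Proceedings of the International Congress of Mathematicians (Berkeley, 1986), Amer. Math. Soc., 1987, 641--653.

\bibitem[CT05]{CT05} J.-L.~Colliot-Th\'el\`ene, \emph{Fields of cohomological dimension one versus $C_1$-fields}, arXiv:math/0502194.

\bibitem[CTM04]{CTM04} J.-L.~Colliot-Th\'el\`ene and D.~Madore, \emph{Surfaces de del Pezzo sans point rationnel sur un corps de dimension cohomologique un}, J. Inst. Math. Jussieu 3 (2004), 1--16.

\bibitem[Del71]{Del71} P.~Deligne, \emph{Th\'eorie de Hodge II}, Publ. Math. IH\'ES 40 (1971), 5--57.

\bibitem[Esn23]{Esn23} H.~Esnault, \emph{Rational points over $C_1$ fields}, arXiv:2308.08063.

\bibitem[ELW15]{ELW15} H.~Esnault, M.~Levine and O.~Wittenberg, \emph{Index of varieties over Henselian fields and Euler characteristics of coherent sheaves}, J. Algebraic Geom. 24 (2015), 693--718.

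\bibitem[Fuj11]{Fuj11} O.~Fujino, \emph{Fundamental theorems for the log minimal model program}, Publ. Res. Inst. Math. Sci. 47 (2011), 727--789.

\bibitem[FG12]{FG12} O.~Fujino and Y.~Gongyo, \emph{On canonical bundle formulas and subadjunctions}, Michigan Math. J. 61 (2012), 255--264.

\bibitem[Fuj18]{Fuj18} K.~Fujita, \emph{Optimal bounds for the volumes of K\"ahler--Einstein Fano manifolds}, Amer. J. Math. 140 (2018), 391--414.

\bibitem[GOST15]{GOST15} Y.~Gongyo, S.~Okawa, A.~Sannai and S.~Takagi, \emph{Characterization of varieties of Fano type via singularities of Cox rings}, J. Algebraic Geom. 24 (2015), 159--182.

\bibitem[Hau13]{Hau13} O.~Haution, \emph{Degree formula for the Euler characteristic}, Proc. Amer. Math. Soc. 141 (2013), 1863--1869.

\bibitem[HX09]{HX09} A.~Hogadi and C.~Xu, \emph{Degenerations of rationally connected varieties}, Trans. Amer. Math. Soc. 361 (2009), 3931--3949.

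\bibitem[IP99]{IP99} V.~Iskovskikh and Yu.~Prokhorov, \emph{Fano varieties}, Encyclopaedia Math. Sci. 47, Springer, 1999.

\bibitem[Kol97]{Kol97} J.~Koll\'ar, \emph{Singularities of pairs}, Algebraic geometry (Santa Cruz, 1995), Proc. Sympos. Pure Math. 62, Part 1, Amer. Math. Soc., 1997, 221--287.

\bibitem[Kol07]{Kol07} J.~Koll\'ar, \emph{Lectures on resolution of singularities}, Ann. of Math. Stud. 166, Princeton Univ. Press, 2007.

\bibitem[KM98]{KM98} J.~Koll\'ar and S.~Mori, \emph{Birational geometry of algebraic varieties}, Cambridge Univ. Press, 1998.

\bibitem[Lan52]{Lan52} S.~Lang, \emph{On quasi algebraic closure}, Ann. of Math. 55 (1952), 373--390.

\bibitem[Liu18]{Liu18} Y.~Liu, \emph{The volume of singular K\"ahler--Einstein Fano varieties}, Compos. Math. 154 (2018), 1131--1158.

\bibitem[Mer92]{Mer92} A.~Merkurjev, \emph{Simple algebras and quadratic forms}, Math. USSR-Izv. 38 (1992), 215--221.

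\bibitem[Nam97]{Nam97} Y.~Namikawa, \emph{Smoothing Fano 3-folds}, J. Algebraic Geom. 6 (1997), 307--324.

\bibitem[Pie22]{Pie22} M.~Pieropan, \emph{On rationally connected varieties over $C_1$ fields of characteristic 0}, Algebra Number Theory 16 (2022); arXiv:1905.02227.

\bibitem[PS16]{PS16} Yu.~Prokhorov and C.~Shramov, \emph{Jordan property for Cremona groups}, Amer. J. Math. 138 (2016), 403--418.

\bibitem[Sch73]{Sch73} W.~Schmid, \emph{Variation of Hodge structure: the singularities of the period mapping}, Invent. Math. 22 (1973), 211--319.

\bibitem[Ste77]{Ste77} J.~Steenbrink, \emph{Intersection form for quasi-homogeneous singularities}, Compositio Math. 34 (1977), 211--223.

\bibitem[Tu86]{Tu86} L.~Tu, \emph{Macaulay's theorem and local Torelli for weighted hypersurfaces}, Compositio Math. 60 (1986), 33--44.

\bibitem[Voi03]{Voi03} C.~Voisin, \emph{Hodge theory and complex algebraic geometry II}, Cambridge Univ. Press, 2003.

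\bibitem[Voi13]{Voi13} C.~Voisin, \emph{The generalized Hodge and Bloch conjectures are equivalent for general complete intersections}, Ann. Sci. \'Ec. Norm. Sup\'er. 46 (2013), 449--475.

\bibitem[Wu26]{Wu26} P.~Wu, \emph{Approximation of sections over real curves}, arXiv:2611.41331.

\bibitem[Zai10]{Zai10} K.~Zainoulline, \emph{Degree formula for connective K-theory}, Invent. Math. 179 (2010), 507--522.

\bibitem[Zha06]{Zha06} Q.~Zhang, \emph{Rational connectedness of log $\QQ$-Fano varieties}, J. Reine Angew. Math. 590 (2006), 131--142.

\bibitem[Zhu21]{Zhu21} Z.~Zhuang, \emph{Optimal destabilizing centers and equivariant K-stability}, Invent. Math. 226 (2021), 195--223.

\end{thebibliography}

\end{document}
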